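\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[utf8]{inputenc}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\El}{E\ell}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Universality of aromatic trees]{A short proof of the universality of aromatic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
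We give a short, self-contained proof of the theorem of Fl{\o}ystad, Manchon and Munthe-Kaas that aromatic trees form the free tracial pre-Lie-Rinehart algebra. The universal homomorphism is written down explicitly, and its action on endomorphisms comes from adding colors. We also determine exactly the normalization of the trace which the theorem requires.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Cayley \cite{Cay} and Butcher \cite{But}, rooted trees have been used to index the \emph{elementary differentials} $f$, $f'(f)$, $f''(f,f),\dots$ of a vector field $f$. The algebraic reason is that trees span the free pre-Lie algebra \cite{CL,DL}. Questions of volume preservation \cite{CM,IQT} bring in traces such as $\Tr(f'\circ f')$. These are indexed by \emph{aromas}, which are directed cycles of trees, and they lead to the aromatic B-series of \cite{MV}.

Fl{\o}ystad, Manchon and Munthe-Kaas \cite[Theorem 4.2]{FMM} found the corresponding universal property: aromatic trees form the free \emph{tracial pre-Lie-Rinehart algebra}. Their proof starts from the freeness of the pre-Lie algebra of trees. It constructs a map on marked trees by a recursion, checks that this is independent of choices, and reaches the aromas through a commutator quotient. It then splits the algebra of elementary endomorphisms into three free summands, defines a map on each, and verifies case by case that products and derivatives are respected. Planar versions, for post-Lie-Rinehart algebras, are given by Rahm \cite{Rahm} and by Busnot Laurent, Munthe-Kaas and Venkatesh \cite{BMV}. The concise proof of \cite[Theorem 4.10]{BMV} proceeds in the same order, from trees to endomorphisms to commutators. An operadic study of trees and aromas is found in \cite{DoL}.

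\emph{Can the universal maps be obtained without analyzing the algebra of endomorphisms?} Two observations show that they can.
\begin{itemize}
\item The classical formulas for elementary differentials make sense in every tracial pre-Lie-Rinehart algebra. That they define a homomorphism is the product rule.
\item Elementary endomorphisms descend along any \emph{surjective} homomorphism, and all their identities descend with them. Our homomorphism becomes surjective when each element of the target is added as a new color.
\end{itemize}
No commutator quotient or splitting is needed. We quote no theorem, not even the freeness of the pre-Lie algebra of trees.

Several ingredients are known. The setting and the marked trees are those of \cite{FMM}. The higher derivatives we use are the symmetric braces of Oudom and Guin \cite{OG} and of Lada and Markl \cite{LM}, and evaluating trees by braces is a standard approach to the theorem of \cite{CL}. Viewing an open input as an extra generator is familiar from enveloping algebras over operads, see for instance \cite{Pow}.

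One correction to the statement is necessary. The axioms of \cite{FMM} allow the trace to be multiplied by a constant, and as a result the theorem is false as printed (Example \ref{ex:counter}). The missing axiom is the usual rule $\Div(fX)=f\Div X+X\rhd f$, which holds for aromatic trees and for the fibrewise trace of a Lie algebroid. In Theorem \ref{thm:main} we prove all parts of \cite[Theorem 4.2]{FMM} assuming this rule only on the image of the aromatic trees, and we show that this assumption is necessary. The theorem is thus proved in every case in which it is true.

\section{Pre-Lie-Rinehart algebras and higher derivatives}

We recall the definitions of \cite{FMM}, and then introduce higher derivatives. The one fact to retain is Lemma \ref{lem:higher}. Throughout, $\kk$ is a field of any characteristic.

\subsection{Reminder on pre-Lie-Rinehart algebras}

A \textsl{pre-Lie-Rinehart algebra} $(L,R)$ is given by a unital commutative $\kk$-algebra $R$, an $R$-module $L$, and $\kk$-bilinear maps $\rhd:L\times L\to L$ and $\rhd:L\times R\to R$. These are $R$-linear in the first argument, and for $X,Y\in L$, $f\in R$ and $w$ in $L$ or in $R$ they satisfy
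\begin{align}
X\rhd(fw)&=(X\rhd f)w+f(X\rhd w),\label{eq:leibniz}\\
X\rhd(Y\rhd w)-(X\rhd Y)\rhd w&=Y\rhd(X\rhd w)-(Y\rhd X)\rhd w.\label{eq:prelie}
\end{align}
Equivalently, $L$ is a Lie-Rinehart algebra \cite{Rin} with bracket $X\rhd Y-Y\rhd X$, on which $\rhd$ is a flat torsion-free connection. A \textsl{homomorphism} $(\alpha,\gamma):(K,S)\to(L,R)$ is a linear map $\alpha:K\to L$ and a unital algebra homomorphism $\gamma:S\to R$ which respect the module structures and both products $\rhd$.

\subsection{Tracial pre-Lie-Rinehart algebras}

For $X\in L$, $f\in R$ and $\phi\in\End_R(L)$, define elements of $\End_R(L)$ by
\begin{gather*}
dX(Z)=Z\rhd X,\qquad (df\cdot X)(Z)=(Z\rhd f)X,\\
(X\rhd\phi)(Z)=X\rhd\phi(Z)-\phi(X\rhd Z).
\end{gather*}
The operator $X\rhd-$ is a derivation for composition. The axioms give
\begin{equation}\label{eq:d}
d(fX)=f\,dX+df\cdot X,\qquad X\rhd dY=d(X\rhd Y)-dY\circ dX.
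\end{equation}
The algebra $\El(L)$ of \textsl{elementary endomorphisms} is the $R$-span of the compositions $dX_1\circ\cdots\circ dX_m$ with $m\ge1$. By \eqref{eq:d} it contains each $df\cdot X$ and is stable under each $X\rhd-$. In particular it is the algebra so named in \cite{FMM}.

\begin{definition}
We call $(L,R)$ \textsl{tracial} when it is equipped with an $R$-linear map $\tau:\El(L)\to R$, the \textsl{trace}, such that
\[
\tau(\phi\circ\chi)=\tau(\chi\circ\phi),\qquad \tau(X\rhd\phi)=X\rhd\tau(\phi).
\]
We put $\Div=\tau\circ d$. A homomorphism $(\alpha,\gamma)$ between tracial algebras is \textsl{tracial} if for all $m\geq 1$ and all $X_1,\dots,X_m$ in its source
\begin{equation}\label{eq:tracial}
\gamma\tau(dX_1\circ\cdots\circ dX_m)=\tau\bigl(d\alpha(X_1)\circ\cdots\circ d\alpha(X_m)\bigr).
\end{equation}
\end{definition}

These are Definitions 2.7 and 2.12 of \cite{FMM}. We add the following one.

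\begin{definition}
The trace is \textsl{normalized} if $\tau(df\cdot X)=X\rhd f$ for all $f\in R$ and $X\in L$. By \eqref{eq:d} this says that $\Div(fX)=f\Div X+X\rhd f$.
\end{definition}

\subsection{Higher derivatives}

For $X\in L$ we define $\kk$-multilinear maps $X^{(n)}:L^n\to L$ recursively, by $X^{(0)}=X$ and the product rule
\begin{equation}\label{eq:rule}
Z\rhd X^{(n)}(Y_1,\dots,Y_n)=X^{(n+1)}(Z,Y_1,\dots,Y_n)+\sum_{i=1}^nX^{(n)}(Y_1,\dots,Z\rhd Y_i,\dots,Y_n).
\end{equation}

\medskip
\textbf{Canonical example.} Let $L$ be the smooth vector fields on $\mathbb R^d$ and $R$ the smooth functions, with $\rhd$ the directional derivative. Then $X^{(n)}$ is the ordinary $n$-th derivative of $X$, and $dX$ is its Jacobian matrix. The matrix trace $\Tr$ is a normalized trace.

\begin{lemma}\label{lem:higher}
Let $X,Y_1,\dots,Y_n\in L$.
\begin{itemize}
\item[a.] The map $X^{(n)}$ is symmetric.
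\item[b.] The map $X^{(n+1)}(-,Y_1,\dots,Y_n)$ lies in $\El(L)$. More precisely, it is a $\kk$-linear combination of compositions $dW_1\circ\cdots\circ dW_m$, with the $W_j$ in the pre-Lie subalgebra generated by $X,Y_1,\dots,Y_n$.
\end{itemize}
\end{lemma}

\begin{proof}
a. By \eqref{eq:prelie}, $\rhd$ is a representation of the Lie algebra $L$ on the space $L$. Let $\nabla$ be the induced representation on $\operatorname{Hom}_{\kk}(L^{\otimes n},L)$. Then \eqref{eq:rule} reads $X^{(n+1)}(Z,\dots)=\nabla_ZX^{(n)}$, and so
\[
X^{(n+2)}(Y,Z,\dots)=(\nabla_Y\nabla_Z-\nabla_{Y\rhd Z})X^{(n)}.
\]
This is symmetric in $Y,Z$, because $[\nabla_Y,\nabla_Z]=\nabla_{Y\rhd Z-Z\rhd Y}$. By induction $X^{(n+2)}$ is also symmetric in its last $n+1$ arguments, because $\nabla_Y$ preserves symmetric maps.

b. By Part a, we can rewrite \eqref{eq:rule} as
\[
X^{(n+1)}(-,Y_1,\dots,Y_n)=d\bigl(X^{(n)}(Y_1,\dots,Y_n)\bigr)-\sum_{i=1}^nX^{(n)}(-,Y_1,\dots,\widehat{Y_i},\dots,Y_n)\circ dY_i,
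\]
where the hat marks an omitted argument. Now use induction on $n$.
\end{proof}

\section{Aromatic trees}

This section describes the algebra of aromatic trees and its trace. The set $\C$ of colors may be infinite.

\subsection{Trees, aromas and grafting}

By a \textsl{graph} we mean an isomorphism class of finite directed graphs, with vertices colored by $\C$ and with at most one edge leaving each vertex. Loops are allowed. A vertex with no outgoing edge is a \textsl{root}. A connected graph has either one root, and is a \textsl{tree}, or one cycle and no root, and is an \textsl{aroma}.

\begin{definition}
An \textsl{aromatic tree} is a graph with exactly one root. The vector spaces $R_\C$, $L_\C$ and $T_\C$ have as bases, respectively, the graphs without root, the aromatic trees, and the trees.
\end{definition}

Under disjoint union, $R_\C$ is the polynomial algebra on the aromas and $L_\C$ is the free $R_\C$-module on the trees. Let $u$ be an aromatic tree and $v$ a vertex of a graph $g$. We get $u\rhd_vg$ from the disjoint union of $u$ and $g$ by adding an edge from the root of $u$ to $v$, and we set $u\rhd g=\sum_{v\in g}u\rhd_vg$. This is $R_\C$-linear in $u$ and satisfies \eqref{eq:leibniz}. It satisfies \eqref{eq:prelie} since $u\rhd(w\rhd g)-(u\rhd w)\rhd g$ is the sum of all ways to graft both $u$ and $w$ on vertices of $g$. So $(L_\C,R_\C)$ is a pre-Lie-Rinehart algebra.

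Write $[t_1,\dots,t_n]_c$ for the tree with root of color $c$ and branches $t_1,\dots,t_n$, and $\bullet_c$ when $n=0$. Write $\langle t_1,\dots,t_m\rangle$ for the aroma in which the root of the tree $t_{j+1}$ points to the root of $t_j$, with indices modulo $m$. A tree determines its list of branches up to permutation. Deleting the edges of the cycle shows that an aroma determines its list up to cyclic permutation. With both brackets extended multilinearly, we have for a tree $s$:
\begin{align}
s\rhd[t_1,\dots,t_n]_c&=[s,t_1,\dots,t_n]_c+\sum_i[t_1,\dots,s\rhd t_i,\dots,t_n]_c,\label{eq:grafttree}\\
s\rhd\langle t_1,\dots,t_m\rangle&=\sum_j\langle t_1,\dots,s\rhd t_j,\dots,t_m\rangle.\label{eq:graftaroma}
\end{align}
The recursions \eqref{eq:grafttree} and \eqref{eq:rule} are the same, whence
\begin{equation}\label{eq:treeder}
[t_1,\dots,t_n]_c=\bullet_c^{(n)}(t_1,\dots,t_n).
\end{equation}

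\subsection{Marked aromatic trees}

Let $\hat E_\C$ have as basis the isomorphism classes of pairs $(v,u)$, where $v$ is a vertex of the aromatic tree $u$. Such a pair acts $R_\C$-linearly on $L_\C$ by $w\mapsto w\rhd_vu$.

\begin{lemma}\label{lem:faithful}
The map $\hat E_\C\to\End_{R_\C}(L_\C)$ is injective.
\end{lemma}

\begin{proof}
Take finitely many distinct pairs $(v_i,u_i)$, and let $N$ exceed the number of vertices of each $u_i$. Let $s$ be a tree made of a root and $N$ leaves. In $s\rhd_{v_i}u_i$ the root of $s$ is the only vertex with $N$ incoming edges, so this graph determines $(v_i,u_i)$. Hence the pairs send $s$ to distinct basis elements.
\end{proof}

We regard $\hat E_\C$ as a space of endomorphisms. From the definitions,
\begin{equation}\label{eq:marked}
\begin{aligned}
du&=\sum_{v\in u}(v,u),& (v,u)\circ(v',u')&=(v',u'\rhd_vu),\\
r(v,u)&=(v,ru),& w\rhd(v,u)&=\sum_{x\in u}(v,w\rhd_xu).
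\end{aligned}
\end{equation}
So $E_\C:=\El(L_\C)$ is contained in $\hat E_\C$. These formulas do not depend on the ambient set of colors. Therefore, for $\C\subseteq\D$, \emph{the inclusion $\hat E_\C\subseteq\hat E_\D$ respects all four operations and sends $E_\C$ into $E_\D$.}

Let $\tau(v,u)\in R_\C$ be the graph $u$ with an edge added from its root to $v$.

\begin{proposition}\label{prop:trace}
The restriction of $\tau$ to $E_\C$ is a normalized trace.
\end{proposition}

\begin{proof}
By \eqref{eq:marked}, $\tau$ is $R_\C$-linear and commutes with $w\rhd-$. The trace of the composition of $(v,u)$ and $(v',u')$, in either order, joins the root of $u$ to $v'$ and the root of $u'$ to $v$. Finally $dr\cdot u=\sum_{v\in r}(v,ru)$ has trace $u\rhd r$.
\end{proof}

Let $V_\C\subseteq\hat E_\C$ be spanned by the marked trees, and let $t^*$ be the tree $t$ marked at its root. Deleting the edges on the path from the mark to the root writes any marked tree as $t_1^*\circ\cdots\circ t_m^*$, and
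\begin{equation}\label{eq:close}
\tau(t_1^*\circ\cdots\circ t_m^*)=\langle t_1,\dots,t_m\rangle.
\end{equation}

\begin{lemma}\label{lem:V}
The space $V_\C$ is spanned by the compositions $ds_1\circ\cdots\circ ds_m$, where the $s_j$ are trees. In particular $V_\C\subseteq E_\C$.
\end{lemma}

\begin{proof}
These compositions lie in $V_\C$ by \eqref{eq:marked}. Conversely, let $t=[t_1,\dots,t_n]_c$. The $R_\C$-linear maps $t^*$ and $\bullet_c^{(n+1)}(-,t_1,\dots,t_n)$ agree on trees by \eqref{eq:treeder}, so they are equal. Apply Lemma \ref{lem:higher}b.
\end{proof}

\section{The universality property}

Let $(L,R)$ be a tracial pre-Lie-Rinehart algebra and $c\mapsto X_c$ a map $\C\to L$. For a tree $t=[t_1,\dots,t_n]_c$ and an aroma $a=\langle s_1,\dots,s_m\rangle$ we define, recursively,
\begin{equation}\label{eq:def}
\begin{aligned}
\alpha(t)&=X_c^{(n)}\bigl(\alpha(t_1),\dots,\alpha(t_n)\bigr)&&\in L,\\
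\mu(t)&=X_c^{(n+1)}\bigl(-,\alpha(t_1),\dots,\alpha(t_n)\bigr)&&\in\El(L),\\
\gamma(a)&=\tau\bigl(\mu(s_1)\circ\cdots\circ\mu(s_m)\bigr)&&\in R.
\end{aligned}
\end{equation}
These are well defined by Lemma \ref{lem:higher} and the cyclic invariance of $\tau$. In the canonical example they are the usual elementary differentials. We extend $\mu$ linearly to $T_\C$, extend $\gamma$ to an algebra homomorphism $R_\C\to R$, and extend $\alpha$ to $L_\C$ by $\alpha(rt)=\gamma(r)\alpha(t)$.

\begin{theorem}[{\bf Universality property}]\label{thm:main}
Suppose that the trace of $(L,R)$ is normalized, or only that
\begin{equation}\tag{N}\label{eq:N}
\tau(df\cdot X)=X\rhd f\qquad\text{for all }f\in\gamma(R_\C),\ X\in\alpha(L_\C).
\end{equation}
\begin{itemize}
\item[a.] The pair $(\alpha,\gamma)$ is the unique tracial homomorphism $(L_\C,R_\C)\to(L,R)$ sending each $\bullet_c$ to $X_c$.
\item[b.] There is a homomorphism $\beta$ of associative algebras, with $\beta(r\phi)=\gamma(r)\beta(\phi)$ for $r\in R_\C$, such that the following diagram commutes:
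\[
\begin{CD}
L_\C @>{d}>> E_\C @>{\tau}>> R_\C\\
@V{\alpha}VV @V{\beta}VV @V{\gamma}VV\\
L @>{d}>> \El(L) @>{\tau}>> R.
\end{CD}
\]
\item[c.] For all $u\in L_\C$ and $\phi\in E_\C$:
\begin{itemize}
\item[i.] $\beta(\phi)(\alpha(u))=\alpha(\phi(u))$,
\item[ii.] $\beta(u\rhd\phi)=\alpha(u)\rhd\beta(\phi)$.
\end{itemize}
\end{itemize}
Conversely, if some tracial homomorphism sends each $\bullet_c$ to $X_c$, then \eqref{eq:N} holds.
\end{theorem}

In \cite{FMM} the three maps are called $\hat\alpha,\hat\beta,\hat\gamma$, and the middle one is required to extend the algebra homomorphism $V_\C\to\El(L)$ with $dt\mapsto d\alpha(t)$. By Lemma \ref{lem:V} this follows from Part b.

\begin{proof}
{\bf Step 1: $(\alpha,\gamma)$ is a homomorphism.}
Let $s$ and $t=[t_1,\dots,t_n]_c$ be trees, and put $S=\alpha(s)$ and $Y_i=\alpha(t_i)$. Using \eqref{eq:grafttree}, induction on the size of $t$, and then \eqref{eq:rule}, we get
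\[
\alpha(s\rhd t)=X_c^{(n+1)}(S,Y_1,\dots,Y_n)+\sum_iX_c^{(n)}(Y_1,\dots,S\rhd Y_i,\dots,Y_n)=S\rhd\alpha(t).
\]
In the same way, by the symmetry of $X_c^{(n+2)}$, for every $Z\in L$
\begin{align*}
\mu(s\rhd t)(Z)&=X_c^{(n+2)}(S,Z,Y_1,\dots,Y_n)+\sum_iX_c^{(n+1)}(Z,Y_1,\dots,S\rhd Y_i,\dots,Y_n)\\
&=S\rhd\bigl(\mu(t)(Z)\bigr)-\mu(t)(S\rhd Z).
\end{align*}
Thus $\mu(s\rhd t)=S\rhd\mu(t)$. For an aroma $a=\langle s_1,\dots,s_m\rangle$, formula \eqref{eq:graftaroma} now gives
\[
\gamma(s\rhd a)=\tau\bigl(S\rhd(\mu(s_1)\circ\cdots\circ\mu(s_m))\bigr)=S\rhd\gamma(a).
\]
So $\rhd$ is respected when a tree acts on a tree or on an aroma. The Leibniz rule \eqref{eq:leibniz} extends this to any second argument, and linearity over $R_\C$ and $R$ extends it to any first argument.

\medskip\noindent
{\bf Step 2: The map $\beta$.}
Assume first that $\alpha$ is surjective. For $\phi\in E_\C$ and $\phi'\in\El(L)$, write $\phi\sim\phi'$ if $\alpha\circ\phi=\phi'\circ\alpha$. Step 1 gives $du\sim d\alpha(u)$. It also shows that $\phi\sim\phi'$ and $\chi\sim\chi'$ imply
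\[
\phi+\chi\sim\phi'+\chi',\quad \phi\circ\chi\sim\phi'\circ\chi',\quad r\phi\sim\gamma(r)\phi',\quad u\rhd\phi\sim\alpha(u)\rhd\phi'.
\]
Hence every $\phi\in E_\C$ is related to some $\phi'$, and to only one since $\alpha$ is surjective. Call it $\beta(\phi)$. The relations just listed are then Part c and all of Part b except the right square. Moreover \eqref{eq:def} gives $\alpha(t^*(s))=\mu(t)(\alpha(s))$ for trees $s$ and $t$. The trees $s$ generate the $R_\C$-module $L_\C$, so
\begin{equation}\label{eq:betamu}
\beta(t^*)=\mu(t).
\end{equation}

In general, take the larger set of colors $\D=\C\sqcup L$, and send a color in $L$ to itself. The maps \eqref{eq:def} for $\D$ extend those for $\C$, and $\alpha:L_\D\to L$ is surjective. We obtain $\beta$ on $E_\D$ and restrict it to $E_\C\subseteq E_\D$. All the identities above are preserved by this restriction.

\medskip\noindent
{\bf Step 3: Traces.}
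By \eqref{eq:close}, \eqref{eq:betamu} and the definition of $\gamma$, the maps $\tau\beta$ and $\gamma\tau$ agree on $V_\C$. Since $d(rt)=r\,dt+dr\cdot t$, the $R_\C$-module $E_\C$ is spanned by compositions of factors $dt$ and $dr\cdot t$, with $t$ a tree and $r\in R_\C$. It suffices to compare the two maps on such a composition. If all its factors have the form $dt$, it lies in $V_\C$. Otherwise we permute the factors cyclically, which changes neither value, until the last one has the form $dr\cdot t$. As $\chi\circ(dr\cdot t)=dr\cdot\chi(t)$ for any $R_\C$-linear $\chi$, the composition is now $dr\cdot u$ for some $u\in L_\C$. Applying $\beta$ to $dr\cdot u=d(ru)-r\,du$ gives $d\gamma(r)\cdot\alpha(u)$. So by \eqref{eq:N}, Step 1 and Proposition \ref{prop:trace},
\[
\tau\beta(dr\cdot u)=\alpha(u)\rhd\gamma(r)=\gamma(u\rhd r)=\gamma\tau(dr\cdot u).
\]
Thus the right square commutes. Evaluating it on $du_1\circ\cdots\circ du_m$ gives \eqref{eq:tracial}, and $(\alpha,\gamma)$ is tracial.

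\medskip\noindent
{\bf Step 4: Uniqueness and the converse.}
Here we do not assume \eqref{eq:N}. Let $(\alpha',\gamma')$ be a tracial homomorphism with $\alpha'(\bullet_c)=X_c$. It respects higher derivatives, so $\alpha'=\alpha$ on trees by \eqref{eq:treeder} and induction. For $\phi=ds_1\circ\cdots\circ ds_m$ with the $s_j$ trees, \eqref{eq:tracial} and the first sentence of Step 3 then give $\gamma'\tau(\phi)=\tau\beta(\phi)=\gamma\tau(\phi)$. These elements $\tau(\phi)$ span all aromas, by Lemma \ref{lem:V} and \eqref{eq:close}. Hence $\gamma'=\gamma$ and $\alpha'=\alpha$. Finally, applying this tracial homomorphism to the identity $\Div(ru)-r\Div u=u\rhd r$ of Proposition \ref{prop:trace} yields \eqref{eq:N}.
\end{proof}

\section{Remarks on normalization}

By Proposition \ref{prop:trace} and Theorem \ref{thm:main}, $(L_\C,R_\C)$ is the free object on $\C$ among pre-Lie-Rinehart algebras with normalized trace. These include all finite-dimensional pre-Lie algebroids with their fibrewise trace, since the rank one endomorphism $df\cdot X$ has trace $X\rhd f$. The other axioms do not imply normalization, and they do not suffice for the theorem.

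\begin{example}\label{ex:counter}
Take the vector fields on the real line with $\tau=2\Tr$. This is a tracial pre-Lie-Rinehart algebra in the sense of \cite{FMM}, because the conditions on $\tau$ are linear and homogeneous. Use one color, and let $a=\Div(\bullet)$ be the loop. In $R_\C$ we have
\[
\Div(a\,\bullet)=a^2+\bullet\rhd a.
\]
A tracial homomorphism with $\bullet\mapsto x^2\partial_x$ would send $a$ to $4x$. It would then send the left side to $2(4x^3)'=24x^2$ and the right side to $16x^2+4x^2=20x^2$. So there is no such homomorphism. The proof in \cite{FMM} does not check the right square on the elements $da\cdot t$, and this is where it fails.
\end{example}

\begin{remark}
Condition \eqref{eq:N} was used only once, in the displayed line of Step 3. For an arbitrary trace, $(\alpha,\gamma)$ is therefore still a homomorphism of pre-Lie-Rinehart algebras, and by the argument of Step 4 it is the only one which sends $\bullet_c$ to $X_c$ and satisfies \eqref{eq:tracial} on trees. Parts b and c also remain true, except that the right square is only guaranteed to commute on the $R_\C$-span of $V_\C$.
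\end{remark}

\begin{thebibliography}{99}

\bibitem{BMV} A. Busnot Laurent, H. Munthe-Kaas, Venkatesh G. S.,
\textsl{The free tracial post-Lie-Rinehart algebra of planar aromatic trees for the design of divergence-free Lie-group methods}, arXiv:2603.28437 (2026).

\bibitem{But} J. C. Butcher,
\textsl{Coefficients for the study of Runge-Kutta integration processes}, J. Austral. Math. Soc. \textbf{3}, 185--201 (1963).

\bibitem{Cay} A. Cayley,
\textsl{On the theory of the analytical forms called trees}, Phil. Mag. \textbf{13}, 172--176 (1857).

\bibitem{CL} F. Chapoton, M. Livernet,
\textsl{Pre-Lie algebras and the rooted trees operad}, Int. Math. Res. Not. \textbf{2001}, no. 8, 395--408 (2001).

\bibitem{CM} P. Chartier, A. Murua,
\textsl{Preserving first integrals and volume forms of additively split systems}, IMA J. Numer. Anal. \textbf{27}, 381--405 (2007).

\bibitem{DoL} V. Dotsenko, P. Laubie,
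\textsl{Volume preservation of Butcher series methods from the operad viewpoint}, arXiv:2411.14143 (2024).

\bibitem{DL} A. Dzhumadil'daev, C. L\"ofwall,
\textsl{Trees, free right-symmetric algebras, free Novikov algebras and identities}, Homology Homotopy Appl. \textbf{4}, no. 2, 165--190 (2002).

\bibitem{FMM} G. Fl{\o}ystad, D. Manchon, H. Z. Munthe-Kaas,
\textsl{The universal pre-Lie-Rinehart algebras of aromatic trees}, arXiv:2002.05718 (2020). Statement numbers refer to the arXiv text.

\bibitem{IQT} A. Iserles, G. R. W. Quispel, P. S. P. Tse,
\textsl{B-series methods cannot be volume-preserving}, BIT \textbf{47}, 351--378 (2007).

\bibitem{LM} T. Lada, M. Markl,
\textsl{Symmetric brace algebras}, Appl. Categ. Structures \textbf{13}, 351--370 (2005).

\bibitem{MV} H. Munthe-Kaas, O. Verdier,
\textsl{Aromatic Butcher series}, Found. Comput. Math. \textbf{16}, 183--215 (2016).

\bibitem{OG} J.-M. Oudom, D. Guin,
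\textsl{Sur l'alg\`ebre enveloppante d'une alg\`ebre pr\'e-Lie}, C. R. Math. Acad. Sci. Paris \textbf{340}, no. 5, 331--336 (2005).

\bibitem{Pow} G. Powell,
\textsl{On derivations of free algebras over operads and the generalized divergence}, arXiv:2105.09123 (2021).

\bibitem{Rahm} L. Rahm,
\textsl{The universal post-Lie-Rinehart algebra of planar aromatic trees}, arXiv:2601.18528 (2026).

\bibitem{Rin} G. S. Rinehart,
\textsl{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108}, 195--222 (1963).

\end{thebibliography}

\end{document}
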